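\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SP}{SP}

\title[The critical problem in non-acyclic domains]{The critical fractional Dirichlet problem is solvable in every non-acyclic Lipschitz domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<s\le1$ and $N>2s$. We prove that $(-\Delta)^su=u^{(N+2s)/(N-2s)}$, with zero exterior data, has a positive solution in every bounded Lipschitz domain that has nonzero integral homology in some positive degree. We also give an explicit bound for the energy of a solution. For $s<1$ this removes the small-hole hypothesis from the theorem of Secchi, Shioji and Squassina, and proves the Bahri--Coron theorem for the integral fractional Laplacian. For $s=1$ it extends the Bahri--Coron theorem to domains whose reduced homology consists of odd torsion.
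\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N\ge2$, $0<s\le 1$ and $N>2s$. The set $\Omega\subset\R^N$ is bounded, open and Lipschitz: near each boundary point it is, after a rotation, the open epigraph of a Lipschitz function. If $s=1$ we also assume that $\Omega$ is connected. We study
\begin{equation}\label{P}
(-\Delta)^su=u^{\frac{N+2s}{N-2s}}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega .
\end{equation}
For $s<1$ the operator is the integral (or restricted) fractional Laplacian. Solutions are weak solutions in $\dot H^s(\R^N)$ that are positive almost everywhere in $\Omega$. We denote by $S$ the best constant in $S\|u\|_{2N/(N-2s)}^2\le\|(-\Delta)^{s/2}u\|_2^2$.

\subsection*{Previous results}
Let first $s=1$ and let $\Omega$ be smooth. Coron \cite{Co} solved \eqref{P} when
\begin{equation}\label{hole}
\{R_1\le|x-x_0|\le R_2\}\subset\Omega,\qquad \{|x-x_0|\le R_1\}\not\subset\overline\Omega
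\end{equation}
and $R_2/R_1$ is large. Bahri and Coron \cite{BC} solved it when $H_j(\Omega;\Z/2)\ne0$ for some $j\ge1$. Whether non-contractibility suffices is a long-standing question; see Brezis \cite{Br}.

For $s<1$ there is no solution in smooth star-shaped domains \cite{FW,RS}. Secchi, Shioji and Squassina \cite{SSS} proved existence in smooth domains satisfying \eqref{hole} with $R_2/R_1$ large. Mosconi, Shioji and Squassina \cite{MSS} proved existence in certain contractible domains, and recorded that existence under the hypothesis $H_j(\Omega;\Z/2)\neq0$ was expected but not available. Abdelhedi, Chtioui and Hajaiej \cite{ACH} proved the counterpart of the Bahri--Coron theorem on regular domains for the \emph{spectral} fractional Laplacian, which is a different operator. The recent hyperbolic version \cite{RRY} also assumes nonzero mod $2$ homology, and a $C^2$ boundary.

\subsection*{New results}

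\begin{theorem}\label{main}
If $H_j(\Omega;\Z)\ne0$ for some $j\ge1$, then \eqref{P} has a solution.
\end{theorem}

This follows from a quantitative statement. Write $\F_\ell=\Z/\ell$.

\begin{theorem}\label{quant}
Let $\ell$ be a prime and $d\ge1$, and suppose that $\ell=2$ or that $d$ is odd. Let $K\subset\Omega$ be homeomorphic to a finite $d$-dimensional simplicial complex, and suppose that $H_d(K;\F_\ell)\to H_d(\Omega;\F_\ell)$ is nonzero. Let $0<\rho<1$, and suppose that $K$ is covered by $\Lambda$ sets of diameter at most $\rho\dist(K,\partial\Omega)$. Then \eqref{P} has a solution with
\begin{equation}\label{defm}
\int_\Omega u^{\frac{2N}{N-2s}}<m\,S^{\frac N{2s}},\qquad\text{where}\quad m=\Big\lfloor\frac{\Lambda}{1-\rho^{N-2s}}\Big\rfloor+1 .
\end{equation}
\end{theorem}

\begin{corollary}\label{coron}
If \eqref{hole} holds with \emph{any} $R_2>R_1>0$, then \eqref{P} has a solution with
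\[
\int_\Omega u^{\frac{2N}{N-2s}}\le C(N,s)\Big(\frac{R_2}{R_2-R_1}\Big)^{N-1}.
\]
\end{corollary}

\begin{corollary}\label{contr}
If $\Omega$ is connected and not contractible, and $\pi_1(\Omega)$ is either trivial or not perfect, then \eqref{P} has a solution.
\end{corollary}

Corollary~\ref{coron} removes the small-hole hypothesis of \cite{SSS}. Theorem~\ref{main} contains the result expected in \cite{MSS}, with weaker assumptions on both the boundary and the topology. To our knowledge it is new even for $s=1$ and smooth $\Omega$. For example, attach a disc to a circle by a map of degree $3$, embed this $2$-complex piecewise linearly in $\R^N$, $N\ge5$, and let $\Omega$ be a smooth regular neighbourhood of it. Then $\Omega$ has the mod $2$ and the rational homology of a point, so \cite{BC} does not apply, but $H_1(\Omega;\Z)=\Z/3$.

We do not settle the remaining case of the non-contractibility question, namely acyclic domains with nontrivial perfect fundamental group.

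\subsection*{Method}
The overall scheme is that of Bahri and Coron \cite{BC}. If there is no solution, a cap product carries a nonzero homology class from sums of $k-1$ bubbles to sums of $k$ bubbles, and this contradicts an energy estimate for large $k$. We implement it differently in three respects.
\begin{itemize}
\item We do not represent the homology class by a manifold. We build mod $\ell$ cycles directly on symmetric joins, whose relation to barycenter spaces is studied in \cite{KK}. For odd $\ell$ this requires odd degree, a parity condition familiar from rational coefficients (cf.\ \cite{Br}). This costs nothing, because torsion produces mod $\ell$ homology in two consecutive degrees.
\item We do not parametrize neighbourhoods of the critical points at infinity. We use only an energy-decreasing iteration and weak convergence of measures.
\item We truncate bubbles at a level and use Kato's inequality. No estimate of the Green function is needed.
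\end{itemize}

\section{Preliminaries}

Put $q=\frac{2N}{N-2s}$, $p=q-1$ and $\nu=\frac{N-2s}2$, so that $\nu q=N$ and $\frac{q-2}q=\frac{2s}N$. On $\dot H^s=\dot H^s(\R^N)$ we use the inner product
\[
\ip uv=S^{-1}\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v ,
\]
whose norm satisfies $\|u\|_q\le\|u\|$. For $s<1$,
\[
\ip uv=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,\kappa(x,y)\,dx\,dy,\qquad \kappa(x,y)=c_{N,s}|x-y|^{-N-2s},
\]
and $\dot H^s$ consists of the $u\in L^q$ for which this quadratic form is finite. For $s=1$ put $\kappa=0$. In both cases
\begin{equation}\label{disj}
\ip fg=-\iint f(x)g(y)\kappa(x,y)\,dx\,dy\qquad\text{if } f,g\in\dot H^s,\quad f,g\ge0,\quad fg=0 .
\end{equation}

For open $D\subset\R^N$ let $X(D)=\{u\in\dot H^s:u=0\text{ a.e.\ outside }D\}$. For $s=1$ we have $X(\Omega)=H^1_0(\Omega)$. We call $w$ a \emph{solution in $D$} if $w\in X(D)$, $w\ge0$, $w\neq0$ and
\begin{equation}\label{weak}
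\ip w\phi=\int w^p\phi\qquad\text{for all }\phi\in X(D).
\end{equation}
Its \emph{mass} is $\int w^q$. By Lemma~\ref{pos} below, if $w$ is a solution in $\Omega$, then $u=S^{1/(q-2)}w$ solves \eqref{P}, and $\int u^q=S^{N/2s}\int w^q$.

Let $U(x)=c_0(1+|x|^2)^{-\nu}$, where $c_0>0$ is chosen so that $\|U\|_q=1$. The \emph{bubbles} are the functions $U_{a,\eps}(x)=\eps^{-\nu}U((x-a)/\eps)$. We use two known results.

\medskip\noindent\textbf{Classification} \cite{Lieb,CLO,Li}. \emph{The solutions in $\R^N$ are exactly the bubbles, and $\|U_{a,\eps}\|=1$.} (The papers \cite{CLO,Li} classify positive $L^q_{\rm loc}$ solutions of $w=c|x|^{2s-N}*w^p$. Every solution in $\R^N$ satisfies this equation.)

\medskip\noindent\textbf{Profile decomposition} \cite{Ge}. \emph{Let $(w_n)$ be bounded in $\dot H^s$. Along a subsequence there is an at most countable family of nonzero $v^i\in\dot H^s$, with points $x_n^i$ and scales $\lambda_n^i>0$, such that}
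\begin{gather*}
(\lambda_n^i)^\nu w_n(x^i_n+\lambda^i_n\,\cdot)\rightharpoonup v^i,\qquad \sum_i\|v^i\|^2\le\limsup_n\|w_n\|^2,\\
|\log(\lambda_n^i/\lambda_n^j)|+|x_n^i-x_n^j|/\lambda_n^i\to\infty\qquad(i\ne j),\\
\lim_{I\to\infty}\limsup_{n\to\infty}\Big\|w_n-\sum_{i\le I}(\lambda_n^i)^{-\nu}v^i\big((\cdot-x_n^i)/\lambda_n^i\big)\Big\|_q=0 .
\end{gather*}

If two sequences of bubbles $U_i,U_j$ have parameters that diverge as in the second line, then $\int U_i^pU_j\to0$. This is seen by approximating $U$ in $L^q$ by bounded functions with compact support. We combine this fact with the elementary inequality
\begin{equation}\label{elem}
0\le\Big(\sum_{i=1}^ky_i\Big)^q-\sum_{i=1}^ky_i^q\le C_{k,q}\sum_{i\ne j}y_i^py_j\qquad(y_i\ge0).
\end{equation}

\begin{lemma}\label{pos}
Let $w$ be a solution in $D$. If $s<1$, then $w>0$ a.e.\ in $D$. If $s=1$ and $D$ is connected, then $w$ is locally bounded away from zero in $D$.
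\end{lemma}

\begin{proof}
For $s=1$ this is the strong maximum principle for superharmonic functions. Let $s<1$, $0\le\zeta\in C_c^\infty(D)$, $t>0$ and $h=t\zeta-w$. By \eqref{disj} and \eqref{weak},
\[
\|h^+\|^2+\iint h^+(x)h^-(y)\kappa(x,y)=\ip h{h^+}\le t\ip\zeta{h^+}\le\|h^+\|^2+\tfrac14t^2\|\zeta\|^2 .
\]
On $\{w=0\}$ we have $h^+=t\zeta$, and $h^-\uparrow w$ as $t\downarrow0$. Dividing by $t$ and letting $t\downarrow0$ gives $\int_{\{w=0\}}\zeta(x)\int w(y)\kappa(x,y)\,dy\,dx=0$. Since $w\neq0$, the claim follows.
\end{proof}

\subsection*{Measures}
The set $\overline\Omega$ is a compact topological manifold with boundary, and its interior is $\Omega$. Hence $\Omega\hookrightarrow\overline\Omega$ is a homotopy equivalence, $H_*(\Omega;\Z)$ is finitely generated, and $\overline\Omega$ is a retract of a neighbourhood in $\R^N$ \cite[Proposition 3.42, Corollaries A.8 and A.9]{Ha}. Fix a compact polyhedron $P\supset\overline\Omega$ inside that neighbourhood. Then
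\begin{equation}\label{inj}
H_*(\Omega)\to H_*(P)\quad\text{is injective, with any coefficients.}
\end{equation}

Let $\mathcal P$ be the space of probability measures on $P$, with the distance
\[
\mathsf d(\mu,\mu')=\sup\Big\{\int\varphi\,d(\mu-\mu'):\operatorname{Lip}\varphi\le1\Big\}.
\]
This distance metrizes weak convergence, and its balls are convex. We identify the symmetric product $P^k/\mathfrak S_k$ with
\[
\SP^k=\Big\{\frac1k\sum_{i=1}^k\delta_{a_i}:a_i\in P\Big\}\subset\mathcal P .
\]
It is a compact polyhedron, hence an absolute neighbourhood retract. So there are $\gamma_k>0$ and a retraction
\begin{equation}\label{retr}
\beta_k:\V_k\to\SP^k,\qquad \V_k=\{\mu\in\mathcal P:\mathsf d(\mu,\SP^k)<\gamma_k\}.
\end{equation}

\section{Compactness and deformation}

\subsection{No solutions in epigraphs}
We use moving planes in integral form, with antisymmetric test functions; compare \cite{CLO,JW}.

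\begin{proposition}\label{liou}
If $g:\R^{N-1}\to\R$ is Lipschitz, there is no solution in $D=\{x_N>g(x')\}$.
\end{proposition}

\begin{proof}
Suppose $v$ is a solution. For $\lambda\in\R$ let $\Pi_\lambda=\{x_N<\lambda\}$, $x^\lambda=(x',2\lambda-x_N)$ and $f^\lambda(x)=f(x^\lambda)$. Put
\[
w_\lambda=v-v^\lambda,\qquad\phi_\lambda=w_\lambda^+1_{\Pi_\lambda},\qquad\psi_\lambda=w_\lambda^-1_{\Pi_\lambda}.
\]
These functions depend continuously on $\lambda$ in $L^q$.

\emph{Step 1: an inequality.} Fix $\lambda$ and drop the subscript. We have $w1_\Pi\in\dot H^s$. For $s=1$ this holds because the odd function $w$ has zero trace on $\partial\Pi$. For $s<1$ it follows from
\[
2w(x)^2\kappa(x,y^\lambda)\le(w(x)-w(y))^2\kappa(x,y)+(w(x)-w(y^\lambda))^2\kappa(x,y^\lambda),\qquad x,y\in\Pi,
\]
which uses $w(y^\lambda)=-w(y)$ and $\kappa(x,y^\lambda)\le\kappa(x,y)$. Thus $\phi,\psi\in\dot H^s$.

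Since $0\le\phi\le v$ and the reflection of $D\cap\Pi$ lies in $D$, both $\phi$ and $\phi^\lambda$ belong to $X(D)$. Testing with them gives
\[
\ip w\phi=\int\big(v^p-(v^\lambda)^p\big)\phi\le p\int v^{q-2}\phi^2 .
\]
Now $w=\phi-\psi-\phi^\lambda+\psi^\lambda$. So \eqref{disj} and the Sobolev inequality give
\begin{equation}\label{mp}
\|\phi_\lambda\|_q^2+\iint_{\Pi_\lambda\times\Pi_\lambda}\phi_\lambda(x)\psi_\lambda(y)\big(\kappa(x,y)-\kappa(x,y^\lambda)\big)\le p\int v^{q-2}\phi_\lambda^2 ,
\end{equation}
and the integrand of the double integral is nonnegative.

\emph{Step 2: the last position.} For very negative $\lambda$ we have $p\|v\|^{q-2}_{L^q(\Pi_\lambda)}<1$, so \eqref{mp} and H\"older's inequality give $\phi_\lambda=0$. For large $\lambda$ we have $\int_{\Pi_\lambda}v^q>\frac12\int v^q$, so $\phi_\lambda\ne0$. Hence there is a largest $\alpha$ with $\phi_\alpha=0$. Take $\lambda_n\downarrow\alpha$ and put $\hat\phi_n=\phi_{\lambda_n}/\|\phi_{\lambda_n}\|_q$.

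We claim that $\hat\phi_n\to0$ a.e.\ along a subsequence. Granting this, $\hat\phi_n^2\rightharpoonup0$ in $L^{q/2}$, and \eqref{mp} gives the contradiction $1\le p\int v^{q-2}\hat\phi_n^2\to0$. It suffices to prove the claim on $D\cap\Pi_\alpha$.

\emph{Step 3: the claim for $s<1$.} We have $\psi_\alpha\ne0$. Otherwise $v=v^\alpha$ would vanish on the nonempty open set $\{x\in D:x^\alpha\notin\overline D\}$, contrary to Lemma~\ref{pos}. Let $Q\subset\Pi_\alpha$ be any compact set with $\int_Q\psi_\alpha>0$. On $Q\times Q$ the kernel $\kappa(x,y)-\kappa(x,y^{\lambda_n})$ has a positive lower bound independent of $n$. So \eqref{mp} gives $\int_Q\phi_{\lambda_n}\le C_Q\|\phi_{\lambda_n}\|_q^2$ for large $n$. Since $\|\phi_{\lambda_n}\|_q\to0$, we get $\hat\phi_n\to0$ in $L^1_{\rm loc}(\Pi_\alpha)$, and the claim follows.

\emph{Step 4: the claim for $s=1$.} In $D\cap\Pi_\alpha$ the function $\psi_\alpha=v^\alpha-v$ is nonnegative and superharmonic. Suppose it vanishes on a component. That component has the form $\{x'\in O,\ g(x')<x_N<\alpha\}$, where $O$ is a component of $\{g<\alpha\}$. By Lemma~\ref{pos}, $v^\alpha\ge c>0$ near a given point $(x',g(x'))$ with $x'\in O$. Near that point, $v\ge c$ above the graph and $v=0$ below it. This contradicts the absolute continuity of $v$ on almost every vertical line.

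Hence $w_\alpha<0$ a.e.\ in $D\cap\Pi_\alpha$. Along a subsequence $w_{\lambda_n}\to w_\alpha$ a.e. So for a.e.\ $x\in D\cap\Pi_\alpha$ we have $\hat\phi_n(x)=0$ for large $n$.
\end{proof}

\subsection{An energy-decreasing map}
Let $X=X(\Omega)$ and
\[
\Sigma=\{u\in X:u\ge0,\ \|u\|_q=1\},\qquad E(u)=\|u\|^{N/s},\qquad L_c=\{u\in\Sigma:E(u)<c\}.
\]
Then $E\ge1$ on $\Sigma$. The map $\mu:\Sigma\to\mathcal P$, $\mu(u)=u^q\,dx$, is continuous.

Define the bounded operator $G:L^{q/p}\to X$ by $\ip{Gf}\phi=\int f\phi$ for $\phi\in X$. If $f\ge0$, then $v=Gf\ge0$, because $0\le\ip v{v^-}\le-\|v^-\|^2$ by \eqref{disj}.

For $u\in\Sigma$ consider the affine hyperplane $\{w\in X:\int u^pw=1\}$. It contains $u$, and its point of least norm is
\[
\tilde u=G(u^p)/\|G(u^p)\|^2=\|\tilde u\|^2G(u^p)\ge0 .
\]
By H\"older's inequality, $\|w\|_q\ge1$ on this hyperplane. For $t\in[0,1]$ put
\[
T_tu=\frac{(1-t)u+t\tilde u}{\|(1-t)u+t\tilde u\|_q},\qquad T=T_1 .
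\]
This is a continuous homotopy of maps $\Sigma\to\Sigma$, and $T_0$ is the identity. Since $u-\tilde u\perp\tilde u$,
\begin{equation}\label{dec}
\|T_tu\|^2\le\|u\|^2-(2t-t^2)\|u-\tilde u\|^2 .
\end{equation}
In particular, $T:L_c\to L_c$ is homotopic to the identity for every $c$.

\begin{proposition}\label{comp}
Suppose that there is no solution in $\Omega$ of mass less than $m$, where $m\ge2$ is an integer.
\begin{enumerate}
\item[(a)] If $u_n\in\Sigma$, and $E(u_n)$ and $E(Tu_n)$ have the same limit $e<m$, then $e$ is a positive integer and $\mathsf d(\mu(u_n),\SP^e)\to0$.
\item[(b)] For integers $1\le k\le m-1$ and $0<\delta<1$, the inclusion $L_{k+\delta}\subset L_{k+1}$ is injective on singular homology.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) It suffices to argue along subsequences. By \eqref{dec}, $\|u_n-\tilde u_n\|\to0$, and so $\|\tilde u_n\|^2\to e^{(q-2)/q}$. Thus $w_n=e^{1/q}u_n$ satisfies
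\begin{equation}\label{PS}
w_n-G(w_n^p)\to0\ \text{ in }X,\qquad \int w_n^q=e .
\end{equation}
Weak convergence in $\dot H^s$ implies a.e.\ convergence along a subsequence, and hence weak convergence of the $p$-th powers in $L^{q/p}$. So any weak limit of $w_n$ is nonnegative, satisfies \eqref{weak} in $\Omega$, and has mass at most $e$. By hypothesis it is zero.

Let $v\neq0$ be a profile of $(w_n)$, with parameters $x_n,\lambda_n$, and put $\Omega_n=(\Omega-x_n)/\lambda_n$. Then $v\ge0$. By \eqref{PS} and scale invariance, $\ip v\phi=\int v^p\phi$ for every $\phi\in C_c^\infty$ whose support lies in $\Omega_n$ for infinitely many $n$. Since $v\ne0$, some ball $B$ satisfies $\liminf|B\cap\Omega_n|>0$. Hence $\lambda_n$ is bounded and $\dist(x_n,\Omega)=O(\lambda_n)$. Since $w_n\rightharpoonup0$, it follows that $\lambda_n\to0$.

Suppose that $\dist(x_n,\partial\Omega)=O(\lambda_n)$ along a subsequence. We may assume that $x_n$ tends to a boundary point near which $\Omega$ is the epigraph of a Lipschitz function $g$. On each fixed ball, $\Omega_n$ eventually coincides with the epigraph of
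\[
g_n(y')=\big(g(x_n'+\lambda_ny')-x_{n,N}\big)/\lambda_n .
\]
These functions are uniformly Lipschitz and bounded at $0$. A subsequence converges locally uniformly to a Lipschitz function, with open epigraph $D$. Then $v\in X(D)$, and $v$ satisfies \eqref{weak} for $\phi\in C_c^\infty(D)$. Such $\phi$ are dense in $X(D)$: translate upwards, cut off, and mollify. This contradicts Proposition~\ref{liou}.

Therefore every ball is eventually contained in $\Omega_n$, and $v$ is a bubble. As bubbles have norm $1$, there are finitely many profiles, say $k$. So
\[
\Big\|w_n-\sum_{i=1}^kU_{a_{i,n},\eps_{i,n}}\Big\|_q\to0,\qquad\eps_{i,n}\to0,\quad a_{i,n}\to a_i\in\overline\Omega,
\]
with pairwise diverging parameters. By \eqref{elem}, $\|w_n^q-\sum_iU^q_{a_{i,n},\eps_{i,n}}\|_1\to0$. Hence $e=k$ and $\mu(u_n)\to\frac1k\sum_i\delta_{a_i}$.

(b) For $u\in L_{k+1}$ the sequence $E(T^nu)$ is nonincreasing. By (a) its limit is an integer, hence at most $k$. So the increasing open sets $T^{-n}(L_{k+\delta})$ cover $L_{k+1}$.

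Suppose a cycle $c$ in $L_{k+\delta}$ bounds a chain in $L_{k+1}$. By compactness, some $T^n$ maps that chain into $L_{k+\delta}$. Since $T^nc$ is homologous to $c$ in $L_{k+\delta}$, the cycle $c$ bounds there.
\end{proof}

\section{Test functions}

From now on $K,d,\ell,\rho,\Lambda,m$ are as in Theorem~\ref{quant}. Note that $m\ge2$. By scale invariance we assume $\dist(K,\partial\Omega)=1$.

The join $K^{*k}$ consists of the ordered lists $(t_1a_1,\dots,t_ka_k)$ with $a_i\in K$, $t_i\ge0$ and $\sum t_i=1$, where $a_i$ is forgotten if $t_i=0$. The \emph{symmetric join} is $\B_k=K^{*k}/\mathfrak S_k$. We write its points as $b=[t_1a_1,\dots,t_ka_k]$. Coinciding points $a_i$ are not merged.

We have $\B_1=K$. For $k\ge2$ we identify $\B_{k-1}$ with the closed subset of $\B_k$ where some weight vanishes. On the open set $\B_k^\circ$ where all weights are positive there is a continuous map
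\[
\sigma_k:\B_k^\circ\to\SP^k,\qquad\sigma_k(b)=\frac1k\sum_i\delta_{a_i}.
\]

For $0<\eps<1$ and $a\in K$ put $\eta=c_0\eps^\nu$ and
\[
V_{a,\eps}(x)=(U_{a,\eps}(x)-\eta)^+=\eta\big((\eps^2+|x-a|^2)^{-\nu}-1\big)^+ .
\]
This function is supported in $B(a,1)\subset\Omega$. By scaling, $\|U_{a,\eps}-V_{a,\eps}\|_q=\|\min(U,c_0\eps^{2\nu})\|_q\to0$ as $\eps\to0$. We also have Kato's inequality
\begin{equation}\label{kato}
\ip{V_{a,\eps}}\phi\le\int U_{a,\eps}^p\,\phi\qquad\text{for }0\le\phi\in\dot H^s .
\end{equation}
To see this, approximate $(t-\eta)^+$ uniformly by smooth convex functions $F$ that vanish near $0$ and satisfy $0\le F'\le1$. Convexity gives the pointwise bound (cf.\ \cite{CC})
\[
(-\Delta)^sF(U_{a,\eps})\le F'(U_{a,\eps})(-\Delta)^sU_{a,\eps}\le S\,U_{a,\eps}^p .
\]
The functions $F(U_{a,\eps})\in C_c^\infty$ have norm at most $1$ and converge weakly to $V_{a,\eps}$. This proves \eqref{kato}.

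Define continuous maps, compatible with the inclusions $\B_{k-1}\subset\B_k$, by
\[
f_\eps:\B_k\to\Sigma,\qquad f_\eps(b)=\frac{\sum_it_iV_{a_i,\eps}}{\|\sum_it_iV_{a_i,\eps}\|_q}.
\]

\begin{proposition}\label{test}
Fix $k\ge1$.
\begin{enumerate}
\item[(a)] $\limsup_{\eps\to0}\max_{\B_k}E\circ f_\eps\le k$.
\item[(b)] Suppose $\eps_n\to0$, $b_n\in\B_k$ and $E(f_{\eps_n}(b_n))\ge k$. Then $b_n\in\B_k^\circ$ for large $n$, and
$\mathsf d\big(\mu(f_{\eps_n}(b_n)),\sigma_k(b_n)\big)\to0$.
\item[(c)] $\max_{\B_m}E\circ f_\eps<m$ for all sufficiently small $\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a representative of $b$, with arbitrary $a_i\in K$ where $t_i=0$. Write $U_i=U_{a_i,\eps}$, $V_i=V_{a_i,\eps}$, $u=\sum t_iV_i$ and $M=\max_iU_i$. By \eqref{kato} and $U_i\le V_i+\eta$,
\[
\|u\|^2\le\int u\sum_it_i(V_i+\eta)U_i^{q-2}=\int u^2M^{q-2}+\mathcal R-\mathcal G,
\]
where
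\[
\mathcal R=\eta\sum_{i,j}t_it_j\int V_jU_i^{q-2},\qquad
\mathcal G=\int u\sum_it_iV_i\,(M^{q-2}-U_i^{q-2}).
\]
Every term in the integrand of $\mathcal G$ is nonnegative. H\"older's inequality gives
\begin{equation}\label{key}
E(f_\eps(b))^{2s/N}\le\Big(\int M^q\Big)^{2s/N}+\frac{\mathcal R-\mathcal G}{\|u\|_q^2},\qquad\text{and}\qquad\int M^q\le k .
\end{equation}

Let $h(y)=\int U(x-y)U(x)^{q-2}\,dx$. Since $2\nu p=N+2s$, we have $U\in L^p$ and $U^{q-2}\in L^{p/(p-1)}$. So $h\le h(0)=\int U^p<\infty$. Also $h(y)\to0$ as $|y|\to\infty$, because the translates of $U$ tend weakly to $0$ in $L^p$. By scaling,
\begin{equation}\label{R}
\mathcal R\le\eta\eps^\nu\sum_{i,j}t_it_j\,h\Big(\frac{a_j-a_i}\eps\Big)\le\eta\eps^\nu h(0).
\end{equation}
For small $\eps$ we have $\|u\|_q\ge\max_it_i\|V_i\|_q\ge1/(2k)$. So \eqref{key} and \eqref{R} prove (a).

(b) We omit the index $n$. By \eqref{key} and \eqref{R}, $\int M^q\to k$. For $i\ne j$ we have $\int M^q\le k-\int\min(U_i,U_j)^q$. Hence
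\begin{equation}\label{sep}
|a_i-a_j|/\eps\to\infty\qquad(i\ne j).
\end{equation}
Thus $\int U_i^pU_j\to0$ for $i\neq j$. By \eqref{kato}, \eqref{elem} and $\|U_i-V_i\|_q\to0$,
\[
\|u\|^2\le\sum t_i^2+o(1),\qquad\Big\|u^q-\sum t_i^qU_i^q\Big\|_1\to0 .
\]
Every limit point of the weight vectors therefore satisfies $\sum t_i^2\ge k^{1-2/q}(\sum t_i^q)^{2/q}$. This forces equality in H\"older's inequality, so
\begin{equation}\label{bal}
t_i\to1/k\qquad\text{for all }i .
\end{equation}
Hence $\|f_\eps(b)^q-\frac1k\sum U_i^q\|_1\to0$, and (b) follows.

(c) Otherwise there is a sequence as in (b) with $k=m$. It satisfies \eqref{sep} and \eqref{bal}, and $\mathcal G\le\mathcal R$ by \eqref{key}. So \eqref{R} gives
\begin{equation}\label{up}
\limsup\frac{\mathcal G}{\eta\eps^\nu}\le\frac{h(0)}m .
\end{equation}

Call an ordered pair $(i,j)$ \emph{close} if $i\ne j$ and $|a_i-a_j|\le\rho$. Assign each index $i$ to one of the $\Lambda$ covering sets that contains $a_i$. By the Cauchy--Schwarz inequality there are at least $m^2/\Lambda-m$ close pairs.

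Fix $R>0$. By \eqref{sep}, the balls $B(a_j,R\eps)$ are eventually disjoint. If $(i,j)$ is close, then uniformly on $B(a_j,R\eps)$,
\begin{gather*}
u\ge t_jV_j\ge\big(\tfrac1m-o(1)\big)U_j,\qquad V_i\ge\eta\big(\rho^{-2\nu}-1-o(1)\big),\\
M^{q-2}-U_i^{q-2}\ge(1-o(1))\,U_j^{q-2}.
\end{gather*}
Integrating the $i$-th term of $\mathcal G$ over $B(a_j,R\eps)$ and summing over close pairs, we get
\[
\liminf\frac{\mathcal G}{\eta\eps^\nu}\ge\frac1{m^2}\Big(\frac{m^2}\Lambda-m\Big)(\rho^{-2\nu}-1)\int_{B(0,R)}U^p .
\]
Let $R\to\infty$ and compare with \eqref{up}. This gives $(m/\Lambda-1)(\rho^{-2\nu}-1)\le1$, that is, $m\le\Lambda/(1-\rho^{2\nu})$. This contradicts the definition of $m$ in \eqref{defm}.
\end{proof}

\section{Cycles on symmetric joins}

In this section, and in the proof of Theorem~\ref{quant}, coefficients are in $\F=\F_\ell$. Fix a triangulation of $K$. By hypothesis and \eqref{inj}, there are a simplicial $d$-cycle $z=\sum_\Delta z_\Delta\Delta$ of $K$ and a class $\theta\in H^d(P)$ with $\theta(z)=1$.

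There is a class $\theta_k\in H^d(\SP^k)$ whose pullback to $P^k$ is
\begin{equation}\label{sum}
\operatorname{pr}_1^*\theta+\dots+\operatorname{pr}_k^*\theta .
\end{equation}
Indeed, the Eilenberg--MacLane space $K(\F,d)$ can be realized as a topological abelian group $A$ \cite{Mi}, and addition of maps into $A$ corresponds to addition in $H^d$. If $g:P\to A$ represents $\theta$, let $\theta_k$ be represented by $\frac1k\sum\delta_{a_i}\mapsto\sum g(a_i)$.

\subsection{The cycles $\omega_k$}
The join $K^{*k}$ is a simplicial complex of dimension $d_k=k(d+1)-1$. Since $z$ is a cycle of positive dimension,
\[
z^{*k}=\sum z_{\Delta_1}\cdots z_{\Delta_k}\ \Delta_1*\dots*\Delta_k
\]
is a $d_k$-cycle. Interchanging two adjacent blocks of $d+1$ vertices has sign $(-1)^{(d+1)^2}$. This equals $1$ in $\F$, because $d$ is odd or $\ell=2$. Hence $z^{*k}$ is $\mathfrak S_k$-invariant.

After two barycentric subdivisions the action is regular \cite[Chapter III, \S1]{Bre}. Then $\B_k$ is a simplicial complex, the quotient map $\pi:K^{*k}\to\B_k$ is simplicial and injective on each simplex, and the simplices over a given simplex form one orbit.

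\begin{lemma}\label{cycle}
There is a $d_k$-cycle $\omega_k$ of $\B_k$ with the following property. For every oriented $d_k$-simplex $\xi$ of the subdivided join, the coefficient of $\pi\xi$ in $\omega_k$ equals the coefficient of $\xi$ in $z^{*k}$.
\end{lemma}

\begin{proof}
The chain $\omega_k$ is well defined because $z^{*k}$ is invariant. A point fixed by a nontrivial permutation has, for some $i\ne j$, either $t_i=t_j=0$, or $t_i=t_j$ and $a_i=a_j$. These points form a set of dimension at most $d_k-(d+1)\le d_k-2$. A permutation that preserves a simplex of the subdivision fixes it pointwise. So $\mathfrak S_k$ acts freely on the simplices of dimensions $d_k$ and $d_k-1$.

The transfer $\operatorname{tr}(\pi\xi)=\sum_{\varsigma\in\mathfrak S_k}\varsigma\xi$ is a chain map. By freeness, $\operatorname{tr}\omega_k=z^{*k}$, and $\operatorname{tr}$ is injective on chains of degree $d_k-1$. Since $\operatorname{tr}\partial\omega_k=\partial z^{*k}=0$, we get $\partial\omega_k=0$.
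\end{proof}

We also write $\omega_k$ for the homology class. Note that $\omega_1=z$.

\subsection{A lowering operation}
Let $Y=O\cup Z$ be an open cover of a space, and let $\Theta\in H^d(O)$. Define
\[
\mathcal D:\ H_n(Y)\xrightarrow{\ \partial\ }H_{n-1}(O\cap Z)\xrightarrow{\ \frown\Theta\ }H_{n-1-d}(O\cap Z)\longrightarrow H_{n-1-d}(Z),
\]
where $\partial$ is the Mayer--Vietoris boundary. This operation is natural: if $F:(Y';O',Z')\to(Y;O,Z)$ is a map of covered spaces and $\Theta'=F^*\Theta$, then $\mathcal DF_*=F_*\mathcal D'$.

\begin{lemma}\label{lower}
Let $k\ge2$, and let $\B_k=O\cup Z$ be an open cover with $O\subset\B_k^\circ$, so that $\B_{k-1}\subset Z$. Take $\Theta=\sigma_k^*\theta_k$. Then $\mathcal D\omega_k=\pm\omega_{k-1}$ in $H_{d_{k-1}}(Z)$.
\end{lemma}

\begin{proof}
Put $\lambda(b)=k\min_it_i$. This is a piecewise linear function on $\B_k$ with zero set $\B_{k-1}$. By naturality we may first enlarge $O$ to $\{\lambda>0\}$, and then shrink $Z$ to $\{\lambda<\tau\}$ for a small $\tau\in(0,1)$. Replacing each weight $t_i$ by $(t_i-\lambda/k)/(1-\lambda)$ defines a retraction $r:Z\to\B_{k-1}$. Linear interpolation of the weights shows that it is a deformation retraction. So it suffices to prove $r_*\mathcal D\omega_k=\pm\omega_{k-1}$.

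Subdivide $\B_k$ so that $\Gamma=\{\lambda=\tau/2\}$ is a subcomplex. The Mayer--Vietoris boundary of $\omega_k$ is represented by a cycle $\gamma$ in $\Gamma$, namely the boundary of the part of $\omega_k$ lying in $\{\lambda\ge\tau/2\}$. We must compute $r_*(\gamma\frown\Theta)$. Its degree is $d_k-1-d=d_{k-1}=\dim\B_{k-1}$. It is therefore determined by its coefficients on the top-dimensional simplices, and these can be read off in local homology.

Let $Q$ be an open $d_{k-1}$-simplex of $\B_{k-1}$, and let $y\in Q$. Identify $Q$ with one of its lifts, which lies in the interior of some $\Delta_1*\dots*\Delta_{k-1}$, and orient it accordingly. Its coefficient in $\omega_{k-1}$ is $c=z_{\Delta_1}\cdots z_{\Delta_{k-1}}$. Define $\Phi:Q\times K\times(0,\tau)\to K^{*k}$ by
\[
\Phi\big((t_ia_i)_{i<k},\,a,\,\lambda\big)=\Big(\big(((1-\lambda)t_i+\tfrac\lambda k)\,a_i\big)_{i<k},\ \tfrac\lambda k\,a\Big).
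\]
The last weight is strictly the smallest. Hence $\pi\Phi$ is a homeomorphism onto the open set $r^{-1}(Q)\cap\{\lambda>0\}$. Its inverse records $r(b)$, the point of smallest weight, and $\lambda(b)$. In this chart $r$ is the projection onto $Q$.

For each $d$-simplex $\Delta$ of $K$, the map $\Phi$ sends $Q\times\operatorname{int}\Delta\times(0,\tau)$ diffeomorphically onto an open subset of $\Delta_1*\dots*\Delta_{k-1}*\Delta$. In barycentric coordinates it is always a restriction of the same diffeomorphism, defined on a connected set. So its orientation sign depends only on $k$ and $d$, as do all the signs below.

By Lemma~\ref{cycle}, in this chart $\omega_k$ has coefficient $\pm c\,z_\Delta$ on $Q\times\Delta\times(0,\tau)$. Hence $\gamma$ has coefficient $\pm c\,z_\Delta$ on $Q\times\Delta\times\{\tau/2\}$. In other words, the image of $\gamma$ in
\[
H_{d_k-1}\big(\Gamma,\Gamma\setminus r^{-1}(y)\big)\cong H_{d_k-1}\big((Q,Q\setminus y)\times K\big)
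\]
is $\pm c\,[Q]\times z$, where $[Q]$ is the local orientation class at $y$.

The restriction of $\sigma_k$ to $Q\times K\times\{\tau/2\}$ lifts to $P^k$, and the first $k-1$ coordinates of the lift factor through the contractible set $Q$. By \eqref{sum}, $\Theta$ restricts there to $1\times\theta$. By naturality of the cap product, the image of $r_*(\gamma\frown\Theta)$ in $H_{d_{k-1}}(\B_{k-1},\B_{k-1}\setminus y)$ is
\[
\pm c\,(\operatorname{pr}_Q)_*\big(([Q]\times z)\frown(1\times\theta)\big)=\pm c\,\theta(z)[Q]=\pm c\,[Q].
\]
The sign does not depend on $Q$, so $r_*(\gamma\frown\Theta)=\pm\omega_{k-1}$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{quant}]
Suppose that there is no solution in $\Omega$ of mass less than $m$. With the notation of \eqref{retr}, put $\Theta_k=\beta_k^*\theta_k\in H^d(\V_k)$.

\emph{Choice of parameters.} By Proposition~\ref{comp}(a) there is $\delta\in(0,1)$ such that, for $1\le k\le m-1$,
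\begin{equation}\label{cover}
u\in L_{k+\delta}\ \text{ and }\ E(Tu)\ge k\quad\Longrightarrow\quad\mu(u)\in\V_k .
\end{equation}
By Proposition~\ref{test} we can fix $\eps$ so small that $f=f_\eps$ has the following properties for $1\le k\le m-1$:
\begin{enumerate}
\item[(i)] $f(\B_k)\subset L_{k+\delta}$;
\item[(ii)] $\B_k$ is covered by the open sets
\[
O_k'=\{b\in\B_k^\circ:\mathsf d(\mu(f(b)),\sigma_k(b))<\gamma_k\},\qquad Z_k'=\{b\in\B_k:E(f(b))<k\};
\]
\item[(iii)] $f(\B_m)\subset L_m$.
\end{enumerate}
On $O_k'$ the maps $\mu\circ f$ and $\sigma_k$ are linearly homotopic within $\V_k$. Therefore
\begin{equation}\label{pull}
(\mu\circ f)^*\Theta_k=\sigma_k^*\theta_k\qquad\text{in }H^d(O_k').
\end{equation}

\emph{Claim: $f_*\omega_k\ne0$ in $H_{d_k}(L_{k+1})$ for $1\le k\le m-1$.} By Proposition~\ref{comp}(b), it suffices to prove nonvanishing in $Y=L_{k+\delta}$.

Let $k=1$. Since $E\ge1$, we have $\mu(Y)\subset\V_1$ by \eqref{cover}, and $O_1'=K$ by (ii). By \eqref{pull}, $(\mu^*\Theta_1)(f_*z)=\theta(z)=1$. So $f_*\omega_1\neq0$.

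Let $2\le k\le m-1$, and assume the claim for $k-1$. By \eqref{cover}, the open sets
\[
O=\{u\in Y:\mu(u)\in\V_k\},\qquad Z=\{u\in Y:E(Tu)<k\}
\]
cover $Y$. Moreover $f(O_k')\subset O$ and $f(Z_k')\subset L_k\subset Z$. Form $\mathcal D$ for this cover with the class $\mu^*\Theta_k$. By naturality, \eqref{pull} and Lemma~\ref{lower},
\[
\mathcal Df_*\omega_k=\pm f_*\omega_{k-1}\qquad\text{in }H_{d_{k-1}}(Z).
\]
Apply $T:Z\to L_k$. Since $f(\B_{k-1})\subset L_k$, and $T$ is homotopic to the identity on $L_k$,
\[
T_*\mathcal Df_*\omega_k=\pm f_*\omega_{k-1}\qquad\text{in }H_{d_{k-1}}(L_k).
\]
The right side is nonzero by the induction hypothesis. So $f_*\omega_k\ne0$ in $H_{d_k}(Y)$, and the claim is proved.

\emph{Conclusion.} Fix $a\in K$. The inclusion $\B_{m-1}\subset\B_m$ is null-homotopic, by
\[
\big([t_1a_1,\dots,t_{m-1}a_{m-1}],\,t\big)\mapsto[(1-t)t_1a_1,\dots,(1-t)t_{m-1}a_{m-1},\,ta].
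\]
By (iii), $f:\B_{m-1}\to L_m$ is therefore null-homotopic. Since $d_{m-1}\ge1$, this contradicts the claim for $k=m-1$.

So there is a solution $w$ in $\Omega$ of mass less than $m$. By Lemma~\ref{pos}, $u=S^{1/(q-2)}w$ solves \eqref{P}, and it satisfies \eqref{defm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $H_j(\Omega;\Z)$ is nonzero and finitely generated. We apply the universal coefficient theorem. If the group has a summand $\Z$ or $\Z/2^a$ with $a\ge1$, then $H_j(\Omega;\F_2)\ne0$, and we take $\ell=2$ and $d=j$. Otherwise it has a summand $\Z/\ell^a$ with $\ell$ an odd prime and $a\ge1$. Then both $H_j(\Omega;\F_\ell)$ and $H_{j+1}(\Omega;\F_\ell)$ are nonzero, and we let $d$ be the odd one of $j$ and $j+1$.

Triangulate the open set $\Omega$, and let $K$ be the support of a simplicial cycle representing a nonzero class in $H_d(\Omega;\F_\ell)$. Theorem~\ref{quant} applies to $K$.
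\end{proof}

\begin{proof}[Proof of Corollary~\ref{coron}]
Let $K=\{|x-x_0|=(R_1+R_2)/2\}$. By \eqref{hole}, $K$ encloses a point $y\notin\Omega$. Its mod $2$ fundamental class is nonzero in $\R^N\setminus\{y\}$, hence in $\Omega$. Also $\dist(K,\partial\Omega)\ge(R_2-R_1)/2$. Apply Theorem~\ref{quant} with $\ell=2$, $d=N-1$, $\rho=\frac12$ and $\Lambda\le C(N)\big(R_2/(R_2-R_1)\big)^{N-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{contr}]
If $\pi_1(\Omega)$ is not perfect, then $H_1(\Omega;\Z)\ne0$. If $\Omega$ is simply connected and not contractible, the theorems of Hurewicz and Whitehead give $H_j(\Omega;\Z)\ne0$ for some $j\ge2$. In both cases Theorem~\ref{main} applies.
\end{proof}

\end{document}
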